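# A SHORT PROOF OF THE REGRET EXPANSION FOR NEAREST-NEIGHBOR CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

Hall, Park and Samworth (2008) showed that the regret of the $k$-nearest neighbor classifier is, to first order, the sum of a variance term and a squared-bias term, each an integral over the Bayes decision boundary. We prove this without any normal approximation. At a given point the majority vote has the same law as a comparison between a local average and the median of $k$ uniform variables, and the regret is read off from the first two moments of that median. One argument covers both the Poisson and the Binomial model for the training data. It needs no moment assumption, and it asks of $k$ only that $k\to\infty$ while the ratio of $k$ to sample size tends to zero. We also identify the exact form of a condition, implicit in the original theorem, on the region over which risk is measured.

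**1. Introduction.** The $k$-nearest neighbor rule classifies a point $z\in\mathbb R^d$ by a majority vote among the $k$ training data closest to $z$. Its regret is the amount by which its risk exceeds the Bayes risk. For populations with twice continuously differentiable densities, and training samples with size of order $\nu$, Hall, Park and Samworth (2008) found that the regret behaves like $C_1k^{-1}+C_2(k/\nu)^{4/d}$, with explicit constants. This formula determines the asymptotically optimal $k$. The purpose of the present paper is to give it a simple proof.

The rule goes back to Fix and Hodges (1951). Cover and Hart (1967) bounded its limiting risk for fixed $k$, and Stone (1977) proved consistency when $k$ grows. Convergence rates under general conditions, without exact constants, were given by Chaudhuri and Dasgupta (2014) and Döring, Györfi and Walk (2018).

The derivations of the exact constants that we know of share a common plan. They expand the mean and variance of the vote, apply a Berry–Esseen bound, and integrate the resulting normal probabilities over a shrinking tube around the decision boundary. Hall, Park and Samworth (2008) do this for the Poisson model, starting from the density of each individual neighbor, and refer to a longer version of their paper for the Binomial model. Samworth (2012) extends the approach to weighted votes, and Cannings, Berrett and Samworth (2020) to risk over all of $\mathbb R^d$. The arguments closest to ours are those of Xing, Song and Cheng (2019, 2020). Assuming additional derivatives, they shorten the first step by conditioning on the distance to the $(k+1)$st neighbor, but they keep the tube and the Berry–Esseen theorem.

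We use the same conditioning, which is also found in Kaufmann and Reiss (1992) and Chaudhuri and Dasgupta (2014). It makes the vote exactly binomial. A binomial tail is the distribution function of a uniform order statistic, so at each point the classifier acts like the Bayes rule with its threshold displaced by a random amount $D$. A displacement $D$ costs a multiple of $D^2$. Hence we need only moments of $D$, and no approximation to its distribution. Neighbor densities, the variance expansion, the Berry–Esseen theorem, Gaussian integrals and the shrinking tube all disappear. The main remaining tools are Markov's inequality, Taylor's formula on a ball, and integration over level sets.

The identity for binomial tails is classical, and Lopes (2020) uses uniform random thresholds to study majority votes in randomized ensembles. The fact that the integral across the boundary involves only two moments, whatever the distribution, appears in Lemma S.1 of Sun, Qiao and Cheng (2016). Our contribution is to combine these ideas so that the approximation step is not needed. The argument uses the equal weighting of the votes, and we make no claim about the extensions mentioned above.

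## 2. Main results.

2.1. *Sampling models and risk.* Let $f$ and $g$ be the densities on $\mathbb R^d$ of two populations, $X$ and $Y$, and let $\mu,\nu>0$. The training sample consists of $T$ independent labeled points. Each is of type $X$, with density $f$, with probability $\mu/(\mu+\nu)$, and is otherwise of type $Y$, with density $g$. In the *Poisson model* $T$ is Poisson with mean $\mu+\nu$. In the *Binomial model* $T=\mu+\nu$ is a nonrandom integer. Put

$$
w=\frac{\mu f+\nu g}{\mu+\nu},\qquad \psi=\frac{\mu f}{\mu f+\nu g}.
$$

The $k$-nearest neighbor rule assigns $z$ to $X$ when at least $k/2$ of the $k$ nearest data, in Euclidean distance, are of type $X$. Any convention may be used when $T<k$. Let $\pi(z)$ be the probability that $z$ is assigned to $X$. Over a compact set $\mathcal R$, the risk of the rule is $\int_{\mathcal R}w\{\psi(1-\pi)+(1-\psi)\pi\}$, and the Bayes risk is $\int_{\mathcal R}w\min(\psi,1-\psi)$. Their difference is

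$$
\operatorname{regret}=\int_{\mathcal R}w\,(2\psi-1)\{I(\psi\ge\tfrac12)-\pi\}. \tag{2.1}
$$

A superscript will indicate the model when this matters.

2.2. *Poisson model.* We keep $f$, $g$ and $\mathcal R$ fixed, and suppose that

$$
\mu=\mu(\nu)\ \text{ satisfies }\ \mu/(\mu+\nu)\to p\in(0,1)\ \text{ as }\nu\to\infty. \tag{2.2}
$$

Define

$$
\rho=\frac{pf}{pf+(1-p)g},\qquad \lambda=\frac{p}{1-p}f+g,\qquad \mathcal S_t=\{z\in\mathcal R:\rho(z)=t\},\qquad \mathcal S=\mathcal S_{1/2}.
$$

"Area" means $(d-1)$-dimensional Hausdorff measure, which is counting measure when $d=1$. Integrals over level sets are with respect to area. We assume that:

(2.3) $f$ and $g$ are continuous on an open set containing $\mathcal R$ and twice continuously differentiable on an open set containing $\mathcal S$, and $f+g>0$ on $\mathcal R$;

(2.4) $\nabla\rho\ne0$ on $\mathcal S$;

(2.5) the area of $\mathcal S_t$ is continuous in $t$ at $t=\frac12$.

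On the compact set $\mathcal S$ write $h=pf=(1-p)g$. There $p\nabla f-(1-p)\nabla g=4h\nabla\rho$, so (2.4) is equivalent to the crossing condition of Hall, Park and Samworth (2008). Thus (2.2)–(2.4) are among their assumptions. Condition (2.5) concerns only the edge of $\mathcal R$. We explain in Section 2.4 that it is necessary for their conclusion.

Let $a_d$ be the volume of the unit ball and $\Delta$ the Laplacian. The constants are those of the original theorem:

$$
\alpha=\frac{\nabla\rho\cdot\nabla\lambda+\frac12\lambda\,\Delta\rho}{(d+2)\,a_d^{2/d}\lambda^{1+2/d}},\qquad
C_1=\frac12\int_{\mathcal S}\frac{h}{\|\nabla\rho\|},\qquad
C_2=2\int_{\mathcal S}\frac{h\,\alpha^2}{\|\nabla\rho\|}. \tag{2.6}
$$

THEOREM 1. *Suppose that (2.2)–(2.5) hold, that $k_1(\nu)\to\infty$ and that $k_2(\nu)/\nu\to0$. Then, uniformly in $k_1(\nu)\le k\le k_2(\nu)$,*

$$
\operatorname{regret}^{\mathrm{Pois}}=C_1k^{-1}+C_2(k/\nu)^{4/d}+o\{k^{-1}+(k/\nu)^{4/d}\}. \tag{2.7}
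$$

The original theorem also assumes finite second moments, and that $k_1/\nu^\varepsilon\to\infty$ and $k_2=O(\nu^{1-\varepsilon})$ for some $\varepsilon>0$. These restrictions are not needed.

2.3. *Binomial model.* Our proof, given in Section 3, does not distinguish between the two models. It therefore also yields the second theorem of Hall, Park and Samworth (2008).

THEOREM 2. *Under the conditions of Theorem 1, with $\mu+\nu$ an integer, (2.7) holds for $\operatorname{regret}^{\mathrm{Bin}}$. In particular, the risks under the two models differ by $o\{k^{-1}+(k/\nu)^{4/d}\}$, uniformly in $k_1(\nu)\le k\le k_2(\nu)$.*

2.4. *The edge of $\mathcal R$.* The original statement places no condition on $\mathcal R$ corresponding to (2.5). Its proof, at formula (4.22) of that paper, integrates over both sides of $\mathcal S$, and so tacitly assumes that both sides lie in $\mathcal R$.

Some such assumption is unavoidable. Take $d=1$ and $\mu=\nu$, and let $f$ and $g$ be the $N(-\frac12,1)$ and $N(\frac12,1)$ densities. The regions $[-1,0]$, $[0,1]$ and $[-1,1]$ all have $\mathcal S=\{0\}$, and so share the same $C_1>0$ and $C_2$. But the regret on the third is the sum of the regrets on the first two, so (2.7) cannot hold for all three.

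PROPOSITION. *Let $f$, $g$, $p$ and $\mathcal R$ satisfy (2.3) and (2.4).*

(a) *If $\mathcal S\cap\partial\mathcal R$ has zero area, then (2.5) holds.*

(b) *If (2.5) fails, then (2.7) fails at $k=\lceil\nu^{1/(d+4)}\rceil$ for some increasing function $\mu(\nu)$ satisfying (2.2).*

By (a), condition (2.5) follows from the transversality assumption of Samworth (2012). By (b), Theorem 1 covers every choice of $f$, $g$, $p$ and $\mathcal R$ for which the original statement is true. The Proposition is proved in Section 4, and is not used in proving the theorems.

## 3. Proof of Theorems 1 and 2.

To obtain uniformity it is enough to prove (2.7) along an arbitrary sequence of pairs $(\nu,k)$ with $k\to\infty$ and $k/\nu\to0$. Put

$$
s=(k/\nu)^{2/d},\qquad \sigma^2=k^{-1}+s^2,\qquad \tau=(\mu/\nu)f+g.
$$

Let $\mathcal O\supseteq\mathcal S$ be an open set on which $f$ and $g$ are twice continuously differentiable, $f+g>0$ and $\nabla\rho\neq0$. By compactness we may fix $\eta>0$ such that

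$$
\mathcal N=\{z\in\mathcal R:|\rho(z)-\tfrac12|\le\eta\}\subseteq\mathcal O.
$$

Note that

$$
\psi=\frac{c\rho}{c\rho+1-\rho},\qquad\text{where } c=\frac{\mu(1-p)}{\nu p}\to1. \tag{3.1}
$$

We have $\psi\to\rho$, $\tau\to\lambda$ and $w\to(1-p)\lambda$ uniformly on a neighborhood of $\mathcal R$. The first two derivatives converge uniformly on $\mathcal N$.

3.1. *The vote as a random threshold.* Let $m=\lceil k/2\rceil$. Let $V+\frac12$ be the $m$th smallest of $k$ independent uniform variables on $[0,1]$, taken independent of the data. For $z\in\mathcal R$, let $r$ be the distance from $z$ to its $(k+1)$st nearest neighbor, with $r=\infty$ if $T\le k$. Writing $B(z,r)$ for the ball with center $z$ and radius $r$, define the random bias

$$
b(z)=\frac{\int_{B(z,r)}\{\psi(u)-\psi(z)\}\tau(u)\,du}{\int_{B(z,r)}\tau(u)\,du}.
$$

LEMMA 1. *For $z\in\mathcal R$,*

$$
\bigl|\pi(z)-P\{\psi(z)-\tfrac12\ge V-b(z)\}\bigr|\le P(r=\infty).
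$$

*Moreover, $EV=O(k^{-1})$, $EV^2=(4k)^{-1}+O(k^{-2})$ and $EV^4=O(k^{-2})$.*

PROOF. Ties in distance have probability zero. On the event $T>k$, condition on $T$, on the set of indices of the $k$ nearest data, and on the positions of all the others. This determines $r$, and says of the $k$ nearest data only that they lie in $B(z,r)$. Their types are therefore independent, each being $X$ with probability $q=\psi(z)+b(z)$. The chance that at least $m$ are of type $X$ equals the chance that at least $m$ of the uniform variables are at most $q$, that is, that $V+\frac12\le q$. This proves the inequality.

The density of $V$ on $[-\frac12,\frac12]$ is proportional to $(1-4v^2)^{m-1}$ for odd $k$, and to $(1-4v^2)^{m-1}(1-2v)$ for even $k$. In both cases $4V^2$ has the Beta$(\frac12,m)$ law, so

$$
EV^2=\frac1{4(2m+1)},\qquad EV^4=\frac{3}{16(2m+1)(2m+3)}.
$$

Finally, $EV=0$ for odd $k$, and $EV=-2EV^2$ for even $k$. ∎

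3.2. *The bias.*

LEMMA 2. *For each fixed $\delta>0$,*

$$
P(r=\infty)+P\{|b(z)|>\delta\}=O(k^{-2})\quad\text{uniformly in }z\in\mathcal R, \tag{3.2}
$$

$$
P\{|b(z)-s\alpha(z)|>\delta s\}=O(k^{-2})\quad\text{uniformly in }z\in\mathcal N. \tag{3.3}
$$

PROOF. Let $r_0=[k/\{\nu a_d\lambda(z)\}]^{1/d}$, which tends to zero uniformly on $\mathcal R$, and fix $\theta\in(0,1)$. The number of data in $B(z,(1\pm\theta)r_0)$ is Poisson or binomial, with mean $M=k\{(1\pm\theta)^d+o(1)\}$. In either case its fourth central moment is at most $M+3M^2$. If $|r/r_0-1|>\theta$, then the larger ball contains at most $k$ data or the smaller contains more than $k$. By Markov's inequality,

$$
P(|r/r_0-1|>\theta)=O(k^{-2}).
$$

Suppose from now on that $|r/r_0-1|\le\theta$. Then $b(z)\to0$ uniformly, because $\psi\to\rho$ uniformly and $\rho$ is uniformly continuous near $\mathcal R$. This gives (3.2).

For $z\in\mathcal N$, consider the integrand in the numerator of $b(z)$,

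$$
Q(u)=\{\psi(u)-\psi(z)\}\tau(u)=(\mu/\nu)\{1-\psi(z)\}f(u)-\psi(z)g(u).
$$

It vanishes at $z$, and $\Delta Q(z)=(2\nabla\psi\cdot\nabla\tau+\tau\Delta\psi)(z)$. Average its Taylor expansion over $B(z,r)$. The linear and mixed terms vanish, and each squared coordinate of $u-z$ has average $r^2/(d+2)$. Hence the average of $Q$ is $r^2\{\Delta Q(z)+o(1)\}/\{2(d+2)\}$. The remainder is uniform, since $Q$ is a linear combination of $f$ and $g$ with bounded coefficients. The average of $\tau$ is $\lambda(z)+o(1)$. Dividing, we obtain

$$
b(z)=s\,(r/r_0)^2\{\alpha(z)+o(1)\},
$$

uniformly on $\mathcal N$. Taking $3\theta\sup_{\mathcal N}|\alpha|<\delta$ gives (3.3). ∎

3.3. *Level sets.*

LEMMA 3. *Let $\varphi\ge0$ be continuous on $\mathcal O$. Under (2.3) and (2.4), $\int_{\mathcal S_t}\varphi$ is bounded for $|t-\frac12|\le\eta$, and*

$$
\limsup_{t\to1/2}\int_{\mathcal S_t}\varphi\le\int_{\mathcal S}\varphi. \tag{3.4}
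$$

*If (2.5) also holds, then $\int_{\mathcal S_t}\varphi\to\int_{\mathcal S}\varphi$ as $t\to\frac12$.*

PROOF. Using a finite partition of unity on $\mathcal N$ and relabeling coordinates, we may assume that $\varphi$ has compact support in an open set on which $z\mapsto(z^{(1)},\dots,z^{(d-1)},\rho(z))$ is a diffeomorphism. Let $\zeta(y,t)$ be its inverse. Then

$$
\int_{\mathcal S_t}\varphi=\int_{\mathbb R^{d-1}}J(y,t)\,I\{\zeta(y,t)\in\mathcal R\}\,dy, \tag{3.5}
$$

where $J$ is $\varphi\circ\zeta$ times the area element of $y\mapsto\zeta(y,t)$, extended by zero. (For $d=1$ there is no variable $y$.) The function $J$ is continuous with compact support, which gives boundedness. Since $\mathcal R$ is closed, the integrand is upper semicontinuous in $t$, and the reverse Fatou lemma gives (3.4). Under (2.5), the matching lower bound follows by applying (3.4) to $(\sup_{\mathcal N}\varphi-\varphi)_+$. ∎

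3.4. *Completion of the proof.* The loss caused by moving a threshold from $0$ to $D$ is

$$
\ell(x,D)=2x\{I(x\ge0)-I(x\ge D)\}.
$$

This equals $2|x|$ for $x$ between $0$ and $D$, and vanishes elsewhere. Therefore

$$
\int\ell(x,D)\,dx=D^2. \tag{3.6}
$$

By (2.1), Lemma 1 and (3.2),

$$
\operatorname{regret}=\int_{\mathcal R}w(z)\,E\,\ell\{\psi(z)-\tfrac12,\,V-b(z)\}\,dz+O(k^{-2}). \tag{3.7}
$$

Here $0\le\ell\le1$. For $z\in\mathcal R\setminus\mathcal N$ and large $\nu$ we have $|\psi(z)-\frac12|>\eta/2$, so the loss vanishes unless $|V|$ or $|b(z)|$ exceeds $\eta/4$. This has probability $O(k^{-2})$, by the bound on $EV^4$ and (3.2). We may therefore replace $\mathcal R$ by $\mathcal N$ in (3.7).

Fix $\delta\in(0,1)$. We split $\mathcal N$ into pieces on which $\alpha$ is nearly constant. For integers $j$, put

$$
\alpha_j=j\delta,\qquad \chi_j=(1-|\alpha-\alpha_j|/\delta)_+,\qquad D_j=V-s\alpha_j,
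$$

keeping only the finitely many $j$ for which $\chi_j$ is not identically zero on $\mathcal N$. The $\chi_j$ are continuous and sum to $1$ on $\mathcal N$, and $|\alpha-\alpha_j|\le\delta$ wherever $\chi_j>0$.

If $z\in\mathcal N$ and $\chi_j(z)>0$, then by (3.3), $V-b(z)$ is within $2\delta s$ of $D_j$ outside an event of probability $O(k^{-2})$. When it is,

$$
|\ell\{x,V-b(z)\}-\ell(x,D_j)|\le e_j(x)\equiv2|x|\,I(|x-D_j|\le2\delta s).
$$

The coarea formula [Evans and Gariepy (1992), Section 3.4] gives, for every Borel function $F\geq0$,

$$
\int_{\mathcal N}\chi_j\,w\,F(\psi-\tfrac12)=\int F(x)G_j(x)\,dx,\qquad
G_j(x)=\int_{\mathcal N\cap\{\psi=\frac12+x\}}\frac{\chi_j\,w}{\|\nabla\psi\|}.
$$

Hence (3.7) implies

$$
\Bigl|\operatorname{regret}-\sum_jE\int\ell(x,D_j)G_j(x)\,dx\Bigr|\le\sum_jE\int e_j(x)G_j(x)\,dx+O(k^{-2}). \tag{3.8}
$$

Next we replace $G_j$ by a constant. By (3.1), the set $\mathcal N\cap\{\psi=\frac12+x\}$ equals $\mathcal N\cap\mathcal S_t$, where $t\to\frac12$ as $x\to0$ and $\nu\to\infty$. The integrand defining $G_j$ converges uniformly on $\mathcal N$ to $\chi_j(1-p)\lambda/\|\nabla\rho\|$, and $(1-p)\lambda=2h$ on $\mathcal S$. So, by Lemma 3, $G_j$ is uniformly bounded for large $\nu$, and

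$$
G_j(x)\to\gamma_j\equiv\int_{\mathcal S}\frac{2h\chi_j}{\|\nabla\rho\|}\qquad\text{as }(x,\nu)\to(0,\infty).
$$

Consequently, for each $\varepsilon>0$ there is a constant $K$ such that $|G_j(x)-\gamma_j|\le\varepsilon+Kx^2$ for all $x$ and all large $\nu$.

Both $\ell(x,D_j)$ and $e_j(x)$ are at most $2|x|I(|x|\le H_j)$, where $H_j=|D_j|+2\delta s$. By Lemma 1, $EH_j^4\le C\sigma^4$. Here and below, $C$ denotes constants that do not depend on $j$, $\delta$ or $\nu$. Replacing $G_j$ by $\gamma_j$ changes each term of (3.8) by at most $2\varepsilon EH_j^2+KEH_j^4$. Since $\varepsilon$ is arbitrary and $\sigma\to0$, the change is $o(\sigma^2)$.

Now use (3.6), the bound $E\int e_j\le8\delta s\,EH_j\le C\delta\sigma^2$, and the identity $\sum_j\gamma_j=4C_1$. They turn (3.8) into

$$
\Bigl|\operatorname{regret}-\sum_j\gamma_j\,ED_j^2\Bigr|\le C\delta\sigma^2+o(\sigma^2).
$$

By Lemma 1 and (2.6), respectively,

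$$
ED_j^2=\frac1{4k}+s^2\alpha_j^2+o(\sigma^2),\qquad \Bigl|\sum_j\gamma_j\alpha_j^2-C_2\Bigr|\le C\delta.
$$

Therefore

$$
\limsup\ \sigma^{-2}\,\bigl|\operatorname{regret}-C_1k^{-1}-C_2s^2\bigr|\le C\delta.
$$

Letting $\delta\downarrow0$ proves (2.7) in both models. The Bayes risk is the same in the two models, so the last assertion of Theorem 2 follows by subtraction. ∎

## 4. Proof of the Proposition.

(a) If $\mathcal S\cap\partial\mathcal R$ has zero area, then $\zeta(y,\frac12)\notin\partial\mathcal R$ for almost every $y$. For such $y$ the integrand in (3.5) is continuous at $t=\frac12$. Dominated convergence gives (2.5).

(b) Take $k=\lceil\nu^{1/(d+4)}\rceil$, so that $(k/\nu)^{4/d}=o(k^{-1})$. We first show that (2.2)–(2.4) alone imply

$$
\limsup_{\nu\to\infty}\ k\cdot\operatorname{regret}\le C_1. \tag{4.1}
$$

For small $\varepsilon$, the closed $\varepsilon$-neighborhood of $\mathcal R$ satisfies (2.3) and (2.4). These neighborhoods have disjoint boundaries, so part (a), and hence Theorem 1, applies to all but countably many of them. The integrand in (2.1) is nonnegative, so enlarging the region cannot reduce the regret. Letting $\varepsilon\downarrow0$ gives (4.1).

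Now suppose that (2.5) fails. By (3.4) with $\varphi=1$, there are $\kappa>0$ and $t_j\to\frac12$ such that $\operatorname{area}(\mathcal S_{t_j})\le\operatorname{area}(\mathcal S)-\kappa$. Define $p_j\to p$ by

$$
\frac{p_j}{1-p_j}=\frac p{1-p}\cdot\frac{1-t_j}{t_j}.
$$

The decision boundary for the prior $p_j$ is $\mathcal S_{t_j}$, and for large $j$ conditions (2.3) and (2.4) hold for that prior. The corresponding constant is $C_1(p_j)=\int_{\mathcal S_{t_j}}\varphi+o(1)$, where $\varphi=(1-p)\lambda/(4\|\nabla\rho\|)$. Let $\varphi_0=\min_{\mathcal N}\varphi>0$. Applying (3.4) to $(\varphi-\varphi_0)_+$ yields

$$
\limsup_{j\to\infty}C_1(p_j)\le C_1-\kappa\varphi_0.
$$

By (4.1) for the prior $p_j$, we can choose $\nu_j\uparrow\infty$ so fast that $\mu_j=\nu_jp_j/(1-p_j)$ is increasing and $k\cdot\operatorname{regret}\le C_1(p_j)+j^{-1}$ at $(\mu_j,\nu_j)$. Linear interpolation gives an increasing function $\mu(\nu)$ that satisfies (2.2), and for which (2.7) fails along the sequence $\nu_j$. ∎

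## REFERENCES

CANNINGS, T. I., BERRETT, T. B. and SAMWORTH, R. J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. *Ann. Statist.* **48** 1789–1814.

CHAUDHURI, K. and DASGUPTA, S. (2014). Rates of convergence for nearest neighbor classification. In *Advances in Neural Information Processing Systems* **27**. arXiv:1407.0067.

COVER, T. M. and HART, P. E. (1967). Nearest neighbor pattern classification. *IEEE Trans. Inform. Theory* **13** 21–27.

DÖRING, M., GYÖRFI, L. and WALK, H. (2018). Rate of convergence of $k$-nearest-neighbor classification rule. *J. Mach. Learn. Res.* **18** 1–16.

EVANS, L. C. and GARIEPY, R. F. (1992). *Measure Theory and Fine Properties of Functions*. CRC Press, Boca Raton, FL.

FIX, E. and HODGES, J. L. (1951). Discriminatory analysis. Nonparametric discrimination: Consistency properties. Report 4, USAF School of Aviation Medicine, Randolph Field, TX.

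HALL, P., PARK, B. U. and SAMWORTH, R. J. (2008). Choice of neighbor order in nearest-neighbor classification. *Ann. Statist.* **36** 2135–2152.

KAUFMANN, E. and REISS, R.-D. (1992). On conditional distributions of nearest neighbors. *J. Multivariate Anal.* **42** 67–76.

LOPES, M. E. (2020). Estimating a sharp convergence bound for randomized ensembles. *J. Statist. Plann. Inference* **204** 35–44. arXiv:1303.0727.

SAMWORTH, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.

STONE, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–645.

SUN, W. W., QIAO, X. and CHENG, G. (2016). Stabilized nearest neighbor classifier and its statistical properties. *J. Amer. Statist. Assoc.* **111** 1254–1265.

XING, Y., SONG, Q. and CHENG, G. (2019). Benefit of interpolation in nearest neighbor algorithms. arXiv:1909.11720.

XING, Y., SONG, Q. and CHENG, G. (2020). Predictive power of nearest neighbors algorithm under random perturbation. arXiv:2002.05304.
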